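\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\Cpc}{\overline{\mathbb C}_+}
\newcommand{\dd}{\,d}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Cau}{\mathcal C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[A short proof of blowup for the focusing cubic NLS]
{A short proof of finite-time blowup for the 3D focusing cubic
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Yang's theorem, formerly the strong conjecture
of Holmer and Roudenko, for the equation
$i\partial_tu+\Delta u+|u|^2u=0$ on $\mathbb R^3$. The theorem says that
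an $H^1$ solution lying below the mass--energy threshold and above the
mass--gradient threshold of the ground state has total lifespan at most
$C_\delta M(u)^2$, where $\delta$ is the mass--energy gap. Neither
symmetry nor finite variance is assumed. We use a smooth virial
multiplier given by an explicit formula: its slope is
$1-\operatorname{Re}\bigl[(1+\mathcal Cm/\theta)^{-\eta}\bigr]$, where
$\mathcal Cm$ is the Cauchy transform of the planar mass density. One
error term is controlled by Cauchy's theorem, and the other by computing
a Laplacian in the upper half-plane. This replaces the constrained
projections, contact sets, maximal functions and averaging of the
earlier proofs.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the focusing cubic nonlinear Schr\"odinger equation
(NLS) in three space dimensions,
\begin{equation}\label{eq:nls}
 i\partial_tu+\Delta u+|u|^2u=0,\qquad u(\cdot,0)=u_0\in H^1(\R^3).
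\end{equation}
Its conserved mass and energy are
\[
 M(u)=\|u\|_{L^2_x}^2,\qquad
 E(u)=\frac12\|\nabla u\|_{L^2_x}^2-\frac14\|u\|_{L^4_x}^4 .
\]
The symmetry $u\mapsto\lambda u(\lambda x,\lambda^2t)$ leaves the
products $M(u)E(u)$ and $\|u_0\|_{L^2_x}\|\nabla u_0\|_{L^2_x}$
unchanged.

We need three standard facts from the local theory.
\begin{enumerate}
\item[(L1)] Each $u_0\in H^1$ generates a unique maximal solution
$u\in C(I;H^1)$, with $I=(-T_*,T^*)$. The norm
$\|\nabla u(t)\|_{L^2_x}$ tends to infinity at any finite endpoint of $I$.
\item[(L2)] If $u_{0,n}\to u_0$ in $H^1$, then each compact subinterval
of $I$ lies in the maximal interval of $u_{0,n}$ for all large $n$.
\item[(L3)] If $u_0\in\Sch(\R^3)$, then $u\in C^1(I;\Sch(\R^3))$.
\end{enumerate}
For (L1) and (L2), see \cite[Chapter~4]{Caz}. Property (L3) is the
persistence of Sobolev regularity \cite[Chapter~5]{Caz} and of
polynomial weights \cite[Theorem~4]{HNT}.

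Let $Q$ be the ground state, that is, the positive radial $H^1$ solution
of $-Q+\Delta Q+Q^3=0$, and put
$A_Q=\|Q\|_{L^2_x}\|\nabla Q\|_{L^2_x}$. The sharp Gagliardo--Nirenberg
inequality \cite{Weinstein} and the Pohozaev identities (see
\cite[Section~2]{HR}) read
\begin{equation}\label{eq:GN}
 \|v\|_{L^4_x}^4\le\frac{4}{3A_Q}\|v\|_{L^2_x}\|\nabla v\|_{L^2_x}^3
 \quad(v\in H^1),\qquad 6M(Q)E(Q)=A_Q^2 .
\end{equation}
Solutions with $M(u)E(u)<M(Q)E(Q)$ and
$\|u_0\|_{L^2_x}\|\nabla u_0\|_{L^2_x}<A_Q$ are known to scatter, by the
work of Holmer and Roudenko \cite{HRrad} and of Duyckaerts, Holmer, and
Roudenko \cite{DHR}.

\subsection{The blowup side of the mass--gradient threshold}
Our subject is the complementary regime
\begin{equation}\label{eq:hyp}
 M(u)E(u)<M(Q)E(Q),\qquad \|u_0\|_{L^2_x}\|\nabla u_0\|_{L^2_x}>A_Q .
\end{equation}
Here the virial arguments of Glassey \cite{Glassey} and of Ogawa and
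Tsutsumi \cite{OT} lead to blowup when $u_0$ has finite variance or is
radial; see \cite{KRRT,HRrad}. For general data, Holmer and Roudenko
\cite{HR} showed that the gradient is unbounded in each time direction.
Their \emph{strong conjecture} asserted that this always happens in
finite time. Yang \cite{Yang} recently proved the conjecture in the
following quantitative form.

\begin{theorem}[Yang]\label{thm:main}
Suppose that $u_0\in H^1(\R^3)$ satisfies \eqref{eq:hyp}. Let $u$ be the
maximal solution of \eqref{eq:nls}, and put
\[
 \delta=1-\frac{\max\{M(u)E(u),0\}}{M(Q)E(Q)}\in(0,1].
\]
Then, with a constant $C_\delta$ that depends on $\delta$ alone,
\begin{equation}\label{eq:lifespan}
 T_*+T^*\le C_\delta M(u)^2 .
\end{equation}
Consequently both endpoints of $I$ are finite, and
$\|\nabla u(t)\|_{L^2_x}\to\infty$ at each of them.
\end{theorem}

Yang's proof rests on a projection--averaging construction of a virial
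multiplier. Liu and Yang \cite{LY} then carried out the same construction
directly in $H^1$, and extended the theorem to the nonlinearities
$|u|^\alpha u$ on $\R^d$ with $d\ge2$ and $4/d<\alpha\le4/(d-1)$. These
are the only proofs of Theorem~\ref{thm:main} that we know of. Our aim
is to show that the whole construction can be replaced by one formula.

\subsection{Main ideas: a holomorphic virial multiplier}
We start from the usual consequence of \eqref{eq:hyp} for the functional
\[
 K(v)=\|\nabla v\|_{L^2_x}^2-\frac34\|v\|_{L^4_x}^4
     =3E(v)-\frac12\|\nabla v\|_{L^2_x}^2 .
\]
Let $A(t)=\|u(t)\|_{L^2_x}\|\nabla u(t)\|_{L^2_x}$. By \eqref{eq:GN} we
have $M(u)E(u)\ge A^2/2-A^3/(3A_Q)$, and the right-hand side equals
$M(Q)E(Q)$ when $A=A_Q$. So the continuous function $A(t)$ never takes
the value $A_Q$, and it stays above it. Since
$6E(u)\le(1-\delta)A_Q^2/M(u)$, we conclude that
\begin{equation}\label{eq:trap}
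 \|\nabla u(t)\|_{L^2_x}^2\ge\frac{A_Q^2}{M(u)},\qquad
 2K(u(t))\le-\delta\|\nabla u(t)\|_{L^2_x}^2\qquad(t\in I).
\end{equation}

The frame of our argument is due to Yang \cite{Yang}. Let $m(z,t)$ and
$p(z,t)$ be the mass and the normal momentum on the plane $x_k=z$. One
differentiates $J_k=\int Gp\dd z$, where $G(z,t)$ is a bounded
multiplier with slope $h=\partial_zG\in[0,1]$. Planes on which $m$ is
small are harmless, by the two-dimensional Gagliardo--Nirenberg
inequality. If $h$ is close to $1$ on the other planes, then the
derivative of $J_1+J_2+J_3$ is essentially at most $2K(u)$, apart from
the terms
\begin{equation}\label{eq:two}
 \int_\R G_t\,p\dd z\qquad\text{and}\qquad
 \int_\R\partial_zh\,\partial_zm\dd z .
\end{equation}
Once these are bounded above by a small multiple of
$\|\nabla u\|_{L^2_x}^2$, a Riccati inequality gives
\eqref{eq:lifespan}.

The difficulty is to find such a $G$. In \cite{Yang,LY}, a multiple of
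the primitive of $m$ is projected in $L^2$ onto the functions of slope
at most one. The projection is identified through a least concave
majorant, whose contact set is described by a maximal function of $m$.
A Fisher-type inequality for that maximal function is derived from the
Hardy--Littlewood theorem. Finally, a continuum of projections is
averaged to remove the jumps of the slope.

We use none of these steps. Let $\Cau m$ be the holomorphic function in
the upper half-plane that vanishes at infinity and has real part $m$ on
$\R$. For small constants $\eta,\theta>0$ we take
\begin{equation}\label{eq:formula}
 w=1+\frac{\Cau m}{\theta},\qquad h=1-\re(w^{-\eta}),\qquad
 G(z)=\int_{-\infty}^zh(r)\dd r .
\end{equation}
Since $|w|\ge1+m/\theta$ on $\R$, the slope is close to $1$ wherever $m$
is large enough relative to $\theta$. The expansion of $w$ at infinity
gives $\int h\dd z=\eta M(u)/\theta$, so $G$ is bounded. The second term
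in \eqref{eq:two} carries a factor $\eta$, and it is estimated using
$\int_\R(w')^2/w\dd z=0$. For the first term, we extend $G_t$ and $p$
harmonically to the half-plane, where
\[
 \Delta(G_t\,p)=-\frac{4\eta}{\theta}\re(w^{-1-\eta})\,|\nabla p|^2 .
\]
If $w^{-1-\eta}$ took values in the right half-plane, this would give
$\int G_tp\dd z\le0$. It leaves that half-plane by an angle of at most
$\pi\eta/2$, and an explicit subharmonic function absorbs the defect.

As far as we know, the multiplier \eqref{eq:formula} is new. The tools
used to estimate it are classical. Reading off a boundary integral from
a holomorphic function of $\Cau m$ is the device behind the
complex-variable proof of Kolmogorov's theorem on conjugate functions
\cite[Chapter~III]{Garnett}. Lemma~\ref{lem:space} adapts the argument
for Koosis's two-weight inequality \cite{Koosis}; see also
\cite[Appendix]{NVY}. The subharmonic function in Lemma~\ref{lem:time}
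is modeled on the Bellman function for the weighted Carleson embedding
\cite{NTV}; see \cite{PTW} for a related use of subharmonicity. To first
order in $m/\theta$, our $J_k$ is a multiple of the one-dimensional
interaction Morawetz functional of \cite{CGT,PV}. The exponent $\eta$
plays the part of the reciprocal logarithmic width of the averaging in
\cite{Yang}.

We do not optimize the constant. The proof gives
$\log C_\delta=O(\delta^{-1}\log(2/\delta))$, while that of \cite{Yang}
gives $O(\delta^{-1})$.

Section~\ref{sec:multiplier} contains the estimates for $G$ at a fixed
time. Section~\ref{sec:virial} treats $G_t$ and derives the virial
inequality. Section~\ref{sec:lifespan} deduces Theorem~\ref{thm:main}.
No result of \cite{Yang} or \cite{LY} is assumed.

\section{Construction of the multiplier on the line}\label{sec:multiplier}

\subsection{The Cauchy transform}
Write $\Cp=\{\zeta=z+is:\ z\in\R,\ s>0\}$. For real $f\in\Sch(\R)$, let
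$\widehat f(\xi)=\int_\R e^{-i\xi r}f(r)\dd r$ and
\[
 \Cau f(\zeta)=\frac i\pi\int_\R\frac{f(r)}{\zeta-r}\dd r
   =\frac1\pi\int_0^\infty e^{i\xi\zeta}\widehat f(\xi)\dd\xi
   \qquad(\zeta\in\Cp).
\]
By the first formula, $\Cau f$ is holomorphic and its real part is the
Poisson integral of $f$. By the second, $\Cau f$ extends smoothly to
$\Cpc$. In particular $\re\Cau f=f$ on $\R$. Two integrations by parts
in $\xi$ give
\begin{equation}\label{eq:decay}
 \Cau f(\zeta)=\frac{i}{\pi\zeta}\int_\R f\dd r+O(|\zeta|^{-2}),\qquad
 (\Cau f)'(\zeta)=\Cau(f')(\zeta)=O(|\zeta|^{-2})
\end{equation}
as $|\zeta|\to\infty$ in $\Cpc$, uniformly for $f$ in bounded subsets of
$\Sch(\R)$.

We also recall a form of the maximum principle. If $S$ is bounded and
continuous on $\Cpc$ and subharmonic in $\Cp$, then $S$ lies below the
Poisson integral of its boundary values. (Subtract
$\varepsilon\log|\zeta+i|$ from the difference, and let
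$\varepsilon\downarrow0$.) At the point $is$ this says
\begin{equation}\label{eq:poisson}
 \pi s\,S(is)\le\int_\R\frac{s^2}{z^2+s^2}\,S(z)\dd z .
\end{equation}
Letting $s\to\infty$, we see that for such $S$,
\begin{equation}\label{eq:sub}
 S(\zeta)=O(|\zeta|^{-2})\quad\Longrightarrow\quad\int_\R S(z)\dd z\ge0 .
\end{equation}
Both inequalities are equalities when $S$ is harmonic.

\subsection{The multiplier and its derivative error}
Fix $0<\eta\le\frac12$ and $\theta>0$. Let $m\in\Sch(\R)$ be
nonnegative, with $M=\int_\R m\dd z$. On $\Cpc$ set
\[
 w=1+\theta^{-1}\Cau m,\qquad \mu=\re w .
\]
Positivity of the Poisson kernel gives
\begin{equation}\label{eq:w}
 |w|\ge\mu\ge1\ \text{ and }\ |\arg w|<\frac\pi2\ \text{ on }\Cpc,
 \qquad \mu=1+\frac m\theta\ \text{ on }\R .
\end{equation}
All powers of $w$ are taken with the principal branch. The function
$h=1-\re(w^{-\eta})$ is then smooth on $\Cpc$ and harmonic in $\Cp$.

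\begin{lemma}\label{lem:size}
On $\R$ we have $0\le1-h\le(1+m/\theta)^{-\eta}\le1$. Moreover,
$\int_\R h\dd z=\eta M/\theta$. Hence the function $G$ in
\eqref{eq:formula} is well defined, and $0\le G\le\eta M/\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:w}, $0\le\re(w^{-\eta})\le\mu^{-\eta}\le1$ on $\Cpc$. This
proves the first claim and shows that $h$ is bounded and nonnegative.
So \eqref{eq:poisson} holds with equality for $S=h$. By
\eqref{eq:decay},
\[
 w(is)=1+\frac{M}{\pi\theta s}+O(s^{-2}),\qquad
 h(is)=\frac{\eta M}{\pi\theta s}+O(s^{-2}).
\]
Let $s\to\infty$ in \eqref{eq:poisson} and use monotone convergence.
\end{proof}

\begin{lemma}\label{lem:space}
The derivative $h'$ is bounded on $\R$, and
\[
 \int_\R|h'm'|\dd z\le2\eta\int_\R\frac{|m'|^2}{\theta+m}\dd z .
\]
\end{lemma}

\begin{proof}
Put $g=w'/w$. On $\R$ we have $h'=\eta\re(w^{-\eta}g)$, so
$|h'|\le\eta|g|$, which is bounded. Since $w'\bar g=w|g|^2$, we also have
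\[
 \mu|g|^2+\re(w'g)=\re\bigl(w'(\bar g+g)\bigr)=2\mu'\re g
 \qquad\text{on }\R .
\]
The function $w'g$ is holomorphic and $O(|\zeta|^{-4})$, so its integral
over $\R$ vanishes by Cauchy's theorem. With
$X=\int_\R|g\mu'|\dd z<\infty$, it follows that
$\int_\R\mu|g|^2\dd z\le2X$. By the Cauchy--Schwarz inequality,
\[
 X^2\le\int_\R\mu|g|^2\dd z\int_\R\frac{|\mu'|^2}{\mu}\dd z
    \le2X\int_\R\frac{|\mu'|^2}{\mu}\dd z .
\]
As $\theta\mu=\theta+m$ on $\R$, we obtain
\[
 \int_\R|h'm'|\dd z\le\eta\theta X
 \le2\eta\theta\int_\R\frac{|\mu'|^2}{\mu}\dd z
 =2\eta\int_\R\frac{|m'|^2}{\theta+m}\dd z .\qedhere
\]
\end{proof}

\section{Virial estimates for Schwartz solutions}\label{sec:virial}

Throughout this section, $u\in C^1(I;\Sch(\R^3))$ solves \eqref{eq:nls}.
Given $k\in\{1,2,3\}$, put $z=x_k$ and let $y\in\R^2$ collect the other
two variables. Primes on the following functions of $(z,t)$ stand for
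$\partial_z$:
\begin{align*}
 m&=\int_{\R^2}|u|^2\dd y,&
 p&=\im\int_{\R^2}\bar u\,\partial_zu\dd y,\\
 a&=\int_{\R^2}|\partial_zu|^2\dd y,&
 b&=\int_{\R^2}|u|^4\dd y .
\end{align*}
All four belong to $C^1(I;\Sch(\R))$. Since
$\frac12m'+ip=\int_{\R^2}\bar u\,\partial_zu\dd y$, we have
\begin{equation}\label{eq:CS}
 \tfrac14|m'|^2+p^2\le ma .
\end{equation}
The conservation laws for mass and momentum take the form
\begin{equation}\label{eq:laws}
 m_t=-2p',\qquad p_t=\bigl(-2a+\tfrac12m''+\tfrac12b\bigr)' .
\end{equation}
To check them, substitute $u_t=i(\partial_z^2u+\Delta_yu+|u|^2u)$. The
terms containing $\Delta_y$ cancel after integration in $y$. What remains
is $m_t=-2\im\int\bar u\,\partial_z^2u\dd y$ and
\[
 p_t=\re\int_{\R^2}\bigl(\bar u\,\partial_z^3u
       -\partial_z\bar u\,\partial_z^2u\bigr)\dd y+\tfrac12b',
\]
and these agree with \eqref{eq:laws}.

At each time, we define $w$, $\mu$, $h$ and $G$ from $m(\cdot,t)$ as in
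Section~\ref{sec:multiplier}, with $\eta$ and $\theta$ independent of $t$
and $k$.

\subsection{Time dependence of the multiplier}
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:time}
The derivative $G_t$ exists, is continuous, and is bounded on $\R$
locally uniformly in $t$. For every $t\in I$,
\begin{equation}\label{eq:time}
 \int_\R G_t\,p\dd z\le32\pi\eta\int_\R\frac{p^2}{\theta+m}\dd z .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\Cau p$, and let $P=\re q$ be the harmonic extension of $p$. By
\eqref{eq:laws} we have $w_t=-2q'/\theta$, and therefore
\begin{equation}\label{eq:Ht}
 \partial_t(1-w^{-\eta})=-\frac{2\eta}{\theta}\,w^{-1-\eta}q' .
\end{equation}
The right-hand side is holomorphic in $\Cp$ and continuous on
$\Cpc\times I$. By \eqref{eq:decay} it is $O((1+|\zeta|)^{-2})$, locally
uniformly in $t$. We may thus differentiate $G=\int_{-\infty}^zh\dd r$
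under the integral sign, which proves the first assertion.

Now fix $t$. Let $\Psi$ be the primitive in $\zeta$ of \eqref{eq:Ht} on
$\Cpc$ that tends to $0$ at $-\infty$ along the real axis. Then
$G_t=\re\Psi$ on $\R$. Integrating \eqref{eq:Ht} from $-\infty$ to
$-|\zeta|$, and then along the circle of radius $|\zeta|$ to $\zeta$,
shows that $\Psi(\zeta)=O(|\zeta|^{-1})$. Also $P=O(|\zeta|^{-1})$ by
\eqref{eq:decay}.

For the rest of this proof, $\nabla$ and $\Delta$ act on the variables
$(z,s)$ of $\Cp$. By \eqref{eq:w},
\[
 \re(w^{-1-\eta})\ge|w|^{-1-\eta}\cos\frac{(1+\eta)\pi}{2}
   \ge-\frac{\pi\eta}{2}\,\mu^{-1-\eta}.
\]
The functions $P$ and $\re\Psi$ are harmonic, and $|q'|=|\nabla P|$.
Hence
\begin{equation}\label{eq:lap1}
 \begin{aligned}
 \Delta(P\re\Psi)=2\re\bigl(\Psi'\,\overline{q'}\bigr)
  &=-\frac{4\eta}{\theta}\re(w^{-1-\eta})\,|\nabla P|^2\\
  &\le\frac{2\pi\eta^2}{\theta}\,\mu^{-1-\eta}|\nabla P|^2 .
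 \end{aligned}
\end{equation}

To absorb this, put $\Lambda=\mu+\mu^{1-\eta}$. Since $\mu\ge1$, we have
$\mu\le\Lambda\le2\mu$ and $|\nabla\Lambda|\le2|\nabla\mu|$. Since $\mu$
is harmonic and $\eta\le\frac12$, it follows that
\[
 -\Delta\Lambda=\eta(1-\eta)\mu^{-1-\eta}|\nabla\mu|^2
   \ge\frac\eta8\,\mu^{-1-\eta}|\nabla\Lambda|^2,
 \qquad
 \frac2\Lambda\ge\frac\eta8\,\mu^{-1-\eta}.
\]
Writing $V=P\nabla\Lambda/\Lambda$, we get from the quotient rule
\begin{equation}\label{eq:lap2}
 \begin{aligned}
 \Delta\Bigl(\frac{P^2}{\Lambda}\Bigr)
  &=\frac2\Lambda|\nabla P-V|^2-\frac{P^2}{\Lambda^2}\Delta\Lambda\\
  &\ge\frac\eta8\,\mu^{-1-\eta}\bigl(|\nabla P-V|^2+|V|^2\bigr)
   \ge\frac{\eta}{16}\,\mu^{-1-\eta}|\nabla P|^2 .
 \end{aligned}
\end{equation}
By \eqref{eq:lap1} and \eqref{eq:lap2}, the function
\[
 S=32\pi\eta\,\frac{P^2}{\theta\Lambda}-P\re\Psi
\]
is subharmonic in $\Cp$. It is continuous on $\Cpc$ and
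$O(|\zeta|^{-2})$, so $\int_\R S\dd z\ge0$ by \eqref{eq:sub}. On $\R$ we
have $P=p$, $\re\Psi=G_t$ and $\theta\Lambda\ge\theta+m$. This gives
\eqref{eq:time}.
\end{proof}

\subsection{The directional virial inequality}
Set $J_k(t)=\int_\R Gp\dd z$. By Lemmas~\ref{lem:size} and
\ref{lem:time}, $J_k\in C^1(I)$. We insert \eqref{eq:laws} and integrate
by parts. There are no boundary terms, because $G$, $h$ and $h'$ are
bounded. The result is
\[
 \frac{dJ_k}{dt}=2\int_\R ha\dd z-\frac12\int_\R hb\dd z
        +\int_\R G_t\,p\dd z+\frac12\int_\R h'm'\dd z .
\]
By Lemmas~\ref{lem:space} and \ref{lem:time}, followed by \eqref{eq:CS},
the sum of the last two terms is at most
\[
 \eta\int_\R\frac{32\pi p^2+|m'|^2}{\theta+m}\dd z
   \le32\pi\eta\int_\R a\dd z .
\]
Since $h\le1$, we arrive at
\begin{equation}\label{eq:jk}
 \frac{dJ_k}{dt}\le(2+32\pi\eta)\|\partial_{x_k}u\|_{L^2_x}^2
       -\frac12\int_\R hb\dd z .
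\end{equation}
This holds for every $\theta>0$, so we are free to choose $\theta$ small.

\begin{proposition}\label{prop:virial}
Suppose that the Schwartz solution $u$ satisfies \eqref{eq:hyp}. With
$\delta$ as in Theorem~\ref{thm:main}, take
\[
 \eta=\frac{\delta}{210},\qquad\theta=\eta^{1+1/\eta},\qquad
 c_\delta=\sqrt3\,\eta^{-1/\eta}.
\]
Then $J=J_1+J_2+J_3$ satisfies, at every $t\in I$,
\begin{equation}\label{eq:goal}
 \frac{dJ}{dt}\le-\frac\delta2\|\nabla u\|_{L^2_x}^2,\qquad
 |J|\le c_\delta M(u)^{3/2}\|\nabla u\|_{L^2_x}.
\end{equation}
\end{proposition}

\begin{proof}
For $v\in\Sch(\R^2)$ and $j=1,2$ we have
$|v(y)|^2\le\int_\R|v||\partial_{y_j}v|\dd y_j$. Multiplying these two
bounds and integrating gives Ladyzhenskaya's inequality
$\|v\|_{L^4}^4\le\frac12\|v\|_{L^2}^2\|\nabla v\|_{L^2}^2$. Thus
$b\le\frac\eta2\int_{\R^2}|\nabla_yu|^2\dd y$ wherever $m\le\eta$.
Wherever $m>\eta$, Lemma~\ref{lem:size} gives
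$1-h\le(\theta/\eta)^\eta=\eta$. Therefore
\[
 \int_\R(1-h)b\dd z
   \le\eta\|u\|_{L^4_x}^4+\frac\eta2\|\nabla_yu\|_{L^2_x}^2 .
\]
We use this in \eqref{eq:jk} and add the three directions. Each partial
derivative occurs twice as a transverse derivative, so
\begin{align*}
 \frac{dJ}{dt}
 &\le\Bigl(2+32\pi\eta+\frac\eta2\Bigr)\|\nabla u\|_{L^2_x}^2
      -\frac32(1-\eta)\|u\|_{L^4_x}^4\\
 &=2(1-\eta)K(u)+\Bigl(32\pi+\frac52\Bigr)\eta\|\nabla u\|_{L^2_x}^2 .
\end{align*}
By \eqref{eq:trap}, $\delta\le1$ and $32\pi+\frac72<105$, this is at most
$(105\eta-\delta)\|\nabla u\|_{L^2_x}^2$. The first bound in
\eqref{eq:goal} follows.

Next, Lemma~\ref{lem:size} gives $0\le G\le\eta^{-1/\eta}M(u)$, while
$\int_\R|p|\dd z\le M(u)^{1/2}\|\partial_{x_k}u\|_{L^2_x}$. The second
bound follows on summing over $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lifespan}

\begin{proof}
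We conclude as in \cite{Yang}. Suppose first that $u_0\in\Sch(\R^3)$. By
(L3), Proposition~\ref{prop:virial} applies on all of $I$. Put
$Y=J/(c_\delta A_QM(u))$. The first bound in \eqref{eq:trap} and the
second bound in \eqref{eq:goal} give
\[
 \|\nabla u\|_{L^2_x}^2\ge\frac{A_Q^2}{M(u)}\max\{1,Y^2\}
     \ge\frac{A_Q^2}{2M(u)}(1+Y^2).
\]
The first bound in \eqref{eq:goal} then yields
\[
 \frac{d}{dt}\arctan Y\le-\frac{\delta A_Q}{4c_\delta M(u)^2}
 \qquad\text{on }I .
\]
The range of $\arctan$ has length $\pi$, so
\begin{equation}\label{eq:final}
 |I|\le C_\delta M(u)^2,\qquad
 C_\delta=\frac{4\pi c_\delta}{\delta A_Q}
   =\frac{4\sqrt3\,\pi}{\delta A_Q}
      \Bigl(\frac{210}{\delta}\Bigr)^{210/\delta}.
\end{equation}

For general $u_0\in H^1(\R^3)$, take $u_{0,n}\in\Sch(\R^3)$ converging to
$u_0$ in $H^1$. Mass and energy are continuous on $H^1$, and the
inequalities in \eqref{eq:hyp} are strict. Hence $u_{0,n}$ satisfies
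\eqref{eq:hyp} for large $n$, with a gap $\delta_n$ that tends to
$\delta$. By (L2) and \eqref{eq:final}, every compact subinterval of $I$
has length at most
\[
 \lim_{n\to\infty}C_{\delta_n}M(u_{0,n})^2=C_\delta M(u)^2 .
\]
This proves \eqref{eq:lifespan}. Both endpoints of $I$ are therefore
finite, and (L1) shows that $\|\nabla u(t)\|_{L^2_x}\to\infty$ at each of
them.
\end{proof}

\end{document}
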